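\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\title[Fluctuations of Many-Server Queues]{A Short Proof of the Functional Central Limit Theorem for Many-Server Queues}
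\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A first-come-first-served queue with $N$ servers is described by the number of
customers present and by the point measure of the ages of those in service.
Kaspi and Ramanan showed that the fluctuations of this pair converge as
$N\to\infty$, the second component in the Sobolev space $\HH_{-2}$. A short,
self-contained proof of their theorem is given. The service noise is summed over
customers instead of over time, and so becomes a discrete martingale with bounded
increments in a Hilbert space. One moment estimate yields tightness, and one scalar
characteristic function identifies the limit together with its independence from
the arrivals and the initial state. Two regularity conditions on the service
distribution are removed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background, Motivation and Results}
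Halfin and Whitt \cite{HW} found the diffusion limit of the number of customers in
a queue with many exponential servers. For other service distributions this number
is not a Markov process, and Kaspi and Ramanan \cite{KR11,KR} supplemented it with
the measure that records how long each customer in service has been there. The main
theorem of \cite{KR} is a functional central limit theorem for this pair, jointly
with the noise that drives it. It is stated there in two parts, Theorems 5.6 and
5.7. (Numbered references to \cite{KR} are to the preprint of October 2010.) Our
purpose is to give a simpler proof of both parts.

The argument in \cite{KR} follows the system in time. The compensated departures
form a martingale measure, but the ages involve a stochastic convolution against
it, which is not a martingale. Its tightness is obtained through optional
projections and the theory of nuclear spaces. A separate analysis of simultaneous
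jumps shows that arrivals and departures are asymptotically independent. Throughout,
the law of large numbers and the estimates of \cite{KR11} are needed.

We reveal the randomness in a different order: first all arrivals and the initial
state, then the service requirements one customer at a time. The time at which a
customer enters service is then known before its service requirement is. The proof
reduces to three observations.
\begin{enumerate}
\item The martingale measure and its convolution are both sums of explicit, bounded
martingale differences in one Hilbert space. Burkholder's inequality and a count
of departures give tightness.
\item The interaction between customers is confined to a Volterra equation, which is
solved by a contraction. Hence tightness already implies the law of large numbers.
\item Both noises are values of a single linear functional, so a scalar central
limit theorem gives all their joint distributions. That theorem is conditional on
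the arrivals and the initial state, so it also gives the independence.
\end{enumerate}

The result, Theorem \ref{th-main}, is somewhat stronger than the original. The
service density need not be continuous, and Assumption 2 of \cite{KR} on the hazard
rate is dropped. The noise converges in $\HH_{-1}$, as do the ages if the initial
data do. The arrivals may have any continuous limit. Theorems 5.8 and 5.11 of
\cite{KR} derive further properties of the limit process (semimartingale, SPDE and
Markov) under additional hypotheses. They are not part of the limit theorem and are
not reproved here.

\subsection{Relation to Prior Work}
The state descriptor, the noises and the form of the limit are due to Kaspi and
Ramanan. Martingales indexed by customers were used for the infinite-server queue by
Krichagina and Puhalskii \cite{KP}. Reed \cite{Reed} saw that, with finitely many
servers, entries into service can take the place of arrivals, and he derived the
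Volterra equation that we use; see also Puhalskii and Reed \cite{PR}. These two
papers allow arbitrary service distributions. However, they treat only real-valued
processes, take the initial residual times to be i.i.d., and prove tightness by the
continuous-time martingale decomposition of \cite{KP}.

Our tightness proof is closest to that of Iksanov, Jedidi and Bouzeffour \cite{IJB}
for the number of busy servers in an infinite-server queue. They combine a
Burkholder-type inequality in the customer index with a truncated dyadic chaining
taken from Resnick and Rootz\'en \cite{RR}. For infinite-server queues, see also
Pang and Zhou \cite{PZ} on chaining, Aras, Liu and Whitt \cite{ALW} on general
initial ages, and Reed and Talreja \cite{RT} on distribution-valued limits. Placing
point masses in a negative Sobolev space is a standard device for age-structured
populations \cite{FHJK}, and the proof of Proposition \ref{prop-clt} is a classical
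argument for martingale central limit theorems (compare \cite{Brown}). What we add
is that the whole noise of \cite{KR}, including that of the initial customers, can
be treated as one Hilbert space valued martingale in the customer index.

\subsection{Outline of the Paper}
Sections \ref{sec-model} and \ref{sec-noise} describe the model, its fluid limit and
the noise, and Section \ref{sec-main} states the theorem. Sections \ref{sec-rep} and
\ref{sec-cont} express the state as a continuous function of the data and the noise.
The probabilistic work is done in Section \ref{sec-conv}, and Section
\ref{sec-proof} concludes. The Appendix compares our hypotheses with those of
\cite{KR}.

\subsection{Notation and Terminology}
We write $x^\pm=\max(\pm x,0)$, $\ind\{\cdot\}$ for an indicator, $\one$ for the
constant function, $\mu(f)=\int f\,d\mu$ and $(g*y)(t)=\int_0^tg(t-s)y(s)\,ds$. The
space of c\`adl\`ag paths $[0,\infty)\to S$, with the Skorokhod topology, is $\D_S$.
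For a path $y$ in a Hilbert space, $\|y\|_T=\sup_{t\le T}|y(t)|$, and
$w_T(y,\delta)$ is the supremum of $|y(t)-y(s)|$ over $s,t\le T$ with
$|t-s|\le\delta$.

Let $\HH_r$ be the Sobolev space $W^{r,2}(0,\infty)$ and $\HH_{-r}$ its dual. Put
$\V=\R\one\oplus\HH_1$. Its dual $\V'=\R\times\HH_{-1}$ is a separable Hilbert
space, which maps continuously into $\HH_{-1}$ and $\HH_{-2}$ by restriction. For
$f\in\HH_1$ we have $f(x)^2=-2\int_x^\infty ff'\le\|f\|_{\HH_1}^2$. With the
Cauchy--Schwarz inequality, this shows that the Dirac masses satisfy
\begin{equation}\label{dirac}
 |\delta_x|\le\sqrt2,\qquad |\delta_x-\delta_y|\le|x-y|^{1/2}\qquad\text{in }\V'.
\end{equation}

We use Burkholder's inequality \cite{Bur}: for martingale differences $d_j$ in a
Hilbert space and $p\ge2$,
\begin{equation}\label{burk}
 \Big\|\sum_jd_j\Big\|_{L^p}^2\le(p-1)^2\Big\|\sum_j|d_j|^2\Big\|_{L^{p/2}}.
\end{equation}
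C\`adl\`ag processes $Y^N$ are \emph{C-tight} if they are tight and all their limit
points are continuous. It suffices that $\{Y^N_t\}$ be tight for each $t$ and that
$\lim_{\delta\downarrow0}\limsup_N\PP(w_T(Y^N,\delta)>\eta)=0$ for all $T,\eta>0$
\cite[Chapter 3, Corollary 7.4 and Theorem 10.2]{EK}.

\section{Description of the Model}\label{sec-model}

\subsection{The $N$-server model}
The service distribution $G$ has mean one and density $g$. Put $G^c=1-G$ and
$h=g/G^c$. We take $G^c>0$ everywhere, as Assumption \ref{as-holder} below forces.
The $N$ servers work in order of arrival and do not idle while anyone waits. Let
$E^N(t)$ count the arrivals in $(0,t]$, let $X^N(t)$ be the number of customers
present, and let $Q^N=(X^N-N)^+$ be the number waiting.

Number the customers $j=1,2,\dots$ in order of entry into service. Customer $j$
enters service at time $\theta_j$, requires $v_j$ units of service and leaves at
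$\tau_j=\theta_j+v_j$; we put $\theta_j=\infty$ if it never arrives. The first
$X^N(0)\wedge N$ customers have $\theta_j\le0$, and $a_j=\theta_j^-$ is their age at
time $0$. For all others $\theta_j>0$ and $a_j=0$. The age measure and the number of
entries into service are
\[
 \nu^N_t=\sum_j\ind\{\theta_j\le t<\tau_j\}\,\delta_{t-\theta_j},\qquad
 K^N(t)=\#\{j:0<\theta_j\le t\}.
\]
Counting customers gives
\begin{equation}\label{balance}
 K^N=E^N+Q^N(0)-Q^N,\qquad X^N=\nu^N(\one)+Q^N.
\end{equation}

Let $\cG_0=\sigma(E^N,X^N(0),\nu_0^N)$ and
$\cG_j=\cG_0\vee\sigma(v_1,\dots,v_j)$, with $N$ suppressed. Given $\cG_0$, the
$v_j$ are independent, and $v_j$ has law $G$ conditioned to exceed $a_j$. A customer
$j$ not initially in service starts at the first time $t\geq 0$ by which it has
arrived and $\#\{i<j:\tau_i>t\}<N$. By induction on $j$,
\begin{equation}\label{key}
\begin{gathered}
 \theta_j\text{ is $\cG_{j-1}$-measurable, and}\\
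 \text{given $\cG_{j-1}$, $v_j$ has density $g/G^c(a_j)$ on $(a_j,\infty)$.}
\end{gathered}
\end{equation}

\subsection{Fluid Limit}
For $Y=E,X,K,\nu$, write $\ol Y^N=Y^N/N$.

\begin{ass}\label{as-fluid}
Almost surely, $\ol E^N\to\ol E$ locally uniformly, $\ol X^N(0)\to\ol x_0$ and
$\ol\nu_0^N\to\ol\nu_0$ weakly. The limits are deterministic and $\ol E$ is
continuous.
\end{ass}

For $f\in\V$, a finite signed measure $\mu$ and $K\in\D_\R$, define
\begin{gather*}
 \Phi_tf(x)=f(x+t)\frac{G^c(x+t)}{G^c(x)},\qquad \cS^\mu_t(f)=\mu(\Phi_tf),\\
 \Gamma_tK(f)=f(0)K(t)+\int_0^tK(t-x)\,(fG^c)'(x)\,dx .
\end{gather*}
The path $\cS^\mu$ is continuous in $\V'$, by \eqref{dirac} and dominated
convergence. Note that $\Gamma K(\one)=K-g*K$. If $K$ is nondecreasing and $K(0)=0$,
Fubini's theorem gives
\begin{equation}\label{parts}
 \Gamma_tK(f)=\int_{(0,t]}(fG^c)(t-s)\,dK(s).
\end{equation}

The \emph{fluid limit} is the solution of
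\begin{equation}\label{fluid}
 \ol\nu=\cS^{\ol\nu_0}+\Gamma\ol K,\qquad
 \ol K=\ol E+(\ol x_0-1)^+-\ol Q,\qquad
 \ol X=\ol\nu(\one)+\ol Q,
\end{equation}
where $\ol Q=(\ol X-1)^+$. Lemma \ref{lem-map} shows that there is exactly one
solution, and that $\ol X$ and $\ol K$ are continuous. Corollary \ref{cor-lln} shows
that $\ol K$ is nondecreasing, so each $\ol\nu_t$ is a positive measure. The fluid
limit of \cite[Section 3]{KR} satisfies \eqref{fluid}, so our centering is the same
as theirs. It is called \emph{subcritical}, \emph{critical} or \emph{supercritical}
if $\ol X(t)<1$, $\ol X(t)=1$ or $\ol X(t)>1$, respectively, for all $t$.

\section{The Departure Noise}\label{sec-noise}

Let $\cT$ be the linear span of the functions $\psi(x,s)\ind\{s\le t\}$, where
$t\ge0$ and $\psi$ is bounded and continuous on $\R_+\times[0,t]$. For
$\varphi\in\cT$ put
\[
 m_j(\varphi)=\varphi(v_j,\tau_j)-\int_{a_j}^{v_j}\varphi(x,\theta_j+x)h(x)\,dx,
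 \qquad \wh\cM^N(\varphi)=\frac1{\sqrt N}\sum_jm_j(\varphi),
\]
with $m_j=0$ if $\theta_j=\infty$. Thus $\sum_jm_j(\varphi)$ is the sum of
$\varphi(\text{age},\text{time})$ over all departures, less
$\int\nu^N_s(\varphi(\cdot,s)h)\,ds$. In other words, $\wh\cM^N(\varphi)$ is the
integral of $\varphi$ against the scaled martingale measure of \cite[Section 4]{KR}.
For $f\in\V$, the functions
\[
 I_tf(x,s)=f(x)\ind\{s\le t\},\qquad \Psi_tf(x,s)=\Phi_{t-s}f(x)\,\ind\{s\le t\}
\]
belong to $\cT$, and the two noise processes of \cite{KR} are
\begin{equation}\label{noises}
 \wh\cM^N_t(f)=\wh\cM^N(I_tf),\qquad \wh\cH^N_t(f)=\wh\cM^N(\Psi_tf).
\end{equation}

Let $\wh\cM$ be white noise with intensity $h(x)\ol\nu_s(dx)\,ds$. That is,
$\wh\cM(\varphi)$ is linear in $\varphi$, centered and Gaussian, with variance
\[
 \Sigma(\varphi)=\int_0^\infty\!\!\int\varphi(x,s)^2h(x)\,\ol\nu_s(dx)\,ds .
\]
Define $\wh\cM_t(f)$ and $\wh\cH_t(f)$ from $\wh\cM$ as in \eqref{noises}.

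\section{Main Result}\label{sec-main}

\subsection{Basic Assumptions}
\begin{ass}\label{as-holder}
There are $C_G<\infty$, $\gamma\in(0,1/2]$ and $y_0>0$ such that
$G(x+y)-G(x)\le C_G\,y^\gamma\,G^c(x)$ for all $x\ge0$ and $y\in[0,y_0]$.
\end{ass}

Decrease $y_0$ so that $C_Gy_0^\gamma\le1/2$. Then $G^c(x+y_0)\ge G^c(x)/2$, so
$G^c$ never vanishes. Moreover
$\int_x^{x+y}h=-\log(G^c(x+y)/G^c(x))\le2C_Gy^\gamma$ for $y\le y_0$. Adding up such
intervals, we find for each $T$ a constant $C$ with
\begin{equation}\label{hazard}
 \int_x^{x+y}h\le Cy^\gamma,\qquad x\ge0,\quad 0\le y\le T.
\end{equation}

For $Y=E,X,K,\nu$, let $\wh Y^N=\sqrt N(\ol Y^N-\ol Y)$, and put
$\wh x_0^N=\wh X^N(0)$. Fix $r\in\{1,2\}$. The \emph{data} are the
$\cG_0$-measurable random element
\[
 U^N=\big(\wh E^N,\wh x_0^N,\wh\nu_0^N,\cS^{\wh\nu_0^N},\cS^{\wh\nu_0^N}(\one)\big)
\]
of $\cU=\D_\R\times\R\times\HH_{-r}\times\D_{\HH_{-r}}\times\D_\R$.

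\begin{ass}\label{as-data}
$U^N$ converges in distribution in $\cU$. The limit is denoted by
$U=(\wh E,\wh x_0,\wh\nu_0,\cS^{\wh\nu_0},\cS^{\wh\nu_0}(\one))$, and its three path
components are almost surely continuous.
\end{ass}

We take $\wh\cM$ independent of $U$, and write
$\wh\nu_0(\one)=\cS_0^{\wh\nu_0}(\one)$.

\subsection{The Centered Many-Server Map}
\begin{defn}\label{def-map}
Let $q(t,x)$ be continuous on $\R_+\times\R$ and $1$-Lipschitz in $x$. For
$(E,x_0,Z)\in\D_\R\times\R\times\D_\R$, let $\Lambda_q(E,x_0,Z)=(K,X,Y)$ be the
c\`adl\`ag solution (see Lemma \ref{lem-map}) of
\begin{equation}\label{mse}
 Y=Z+K-g*K,\qquad K=E+q(0,x_0)-q(\cdot,X),\qquad X=Y+q(\cdot,X).
\end{equation}
Let $q_*(x)$ equal $0$, $x^+$ or $x$ according as the fluid limit is subcritical,
critical or supercritical, and put $\Lambda=\Lambda_{q_*}$.
\end{defn}

If $E(0)=0$ and $Z(0)=x_0-q_*(x_0)$, then the solution for $q_*$ has $K(0)=0$ and
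$X(0)=x_0$, and \eqref{mse} is the system in \cite[Definition 5.4]{KR}.

\subsection{Statement of the Main Result}
\begin{theorem}\label{th-main}
Let Assumptions \ref{as-fluid}--\ref{as-data} hold, and let the fluid limit be
subcritical, critical or supercritical. Then $\wh\cM$ and $\wh\cH$ have continuous
$\V'$-valued versions. Define
\[
 (\wh K,\wh X,\wh\nu(\one))
   =\Lambda\big(\wh E,\wh x_0,\cS^{\wh\nu_0}(\one)-\wh\cH(\one)\big),\qquad
 \wh\nu=\cS^{\wh\nu_0}-\wh\cH+\Gamma\wh K .
\]
These processes are continuous, $\wh K(0)=0$, $\wh X(0)=\wh x_0$, and
\begin{equation}\label{main}
 \big(U^N,\wh\cM^N,\wh\cH^N,\wh K^N,\wh X^N,\wh\nu^N(\one),\wh\nu^N\big)
 \Rightarrow\big(U,\wh\cM,\wh\cH,\wh K,\wh X,\wh\nu(\one),\wh\nu\big)
\end{equation}
in $\cU\times\D_{\V'}^2\times\D_\R^3\times\D_{\HH_{-r}}$. Furthermore,
$\wh X=\wh x_0+\wh E-\wh\cM(\one)-\widetilde D$, where
\[
 \widetilde D=\wh\nu_0(\one)-\cS^{\wh\nu_0}(\one)-\wh\cM(\one)+\wh\cH(\one)+g*\wh K .
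\]
\end{theorem}

Convergence in $\D_{\V'}$ implies convergence in $\D_{\HH_{-2}}$, jointly with that
of the value at $\one$. Hence the case $r=2$ contains Theorems 5.6 and 5.7 of
\cite{KR}; see the Appendix for the hypotheses.

From now on the assumptions are in force and $T<\infty$ is arbitrary. Constants $C$
may depend on $T$, but not on $N$, on $j$ or on times in $[0,T]$.

\section{Representation of the System Dynamics}\label{sec-rep}

We begin with the contribution of a single customer. Put
$u_j(t)=(t-\theta_j)^+$. For $t\geq0$ we have $a_j\le u_j(t)\le a_j+t$, and
$\tau_j\le t$ exactly when $v_j\le u_j(t)$.

\begin{lemma}\label{lem-one}
{\rm(a)} With $u=u_j(t)$, the following identities hold in $\V'$:
\begin{align*}
 m_j(I_t\,\cdot)&=\ind\{\tau_j\le t\}\,\delta_{v_j}
      -\int_{a_j}^{u\wedge v_j}\delta_x\,h(x)\,dx,\\
 m_j(\Psi_t\,\cdot)&=\Big(\frac{G^c(u)}{G^c(a_j)}-\ind\{\tau_j>t\}\Big)\delta_u .
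\end{align*}
{\rm(b)} If $\varphi\in\cT$ vanishes for $s>T$, then
$|m_j(\varphi)|\le C\|\varphi\|_\infty$, $\E[m_j(\varphi)\mid\cG_{j-1}]=0$ and
$\E[m_j(\varphi)^2\mid\cG_{j-1}]=c_\varphi(\theta_j)$, where $c_\varphi(\infty)=0$ and
\[
 c_\varphi(\theta)=\frac1{G^c(\theta^-)}\int_{\theta^-}^\infty
 \varphi(x,\theta+x)^2g(x)\,dx,\qquad\theta\in\R .
\]
\end{lemma}

\begin{proof}
(a) The first identity is the definition. Both sides of the second vanish if
$t<\theta_j$. Otherwise $\Psi_tf(x,\theta_j+x)=f(u)G^c(u)\ind\{x\le u\}/G^c(x)$.
Since $h/G^c=(1/G^c)'$,
\[
 m_j(\Psi_tf)=f(u)G^c(u)\Big[\frac{\ind\{v_j\le u\}}{G^c(v_j)}
   -\frac1{G^c(u\wedge v_j)}+\frac1{G^c(a_j)}\Big],
\]
and the first two terms in brackets add up to $-\ind\{v_j>u\}/G^c(u)$.

(b) Condition on $\cG_{j-1}$, use \eqref{key} and drop the index $j$. Put
$\psi(x)=\varphi(x,\theta+x)$ and $F(y)=\int_a^y\psi h$, so that
$m(\varphi)=\psi(v)-F(v)$. As $\psi$ vanishes beyond $a+T$, the bound follows from
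\eqref{hazard}. By Fubini's theorem,
\[
 \E\int_a^v\psi h=\int_a^\infty\psi h\,\frac{G^c}{G^c(a)}=\E\psi(v),
\]
so the mean is zero. The same identity with $\psi F$ in place of $\psi$ reads
$\frac12\E F(v)^2=\E\psi(v)F(v)$. Hence $\E m(\varphi)^2=\E\psi(v)^2$.
\end{proof}

\begin{prop}\label{prop-rep}
Let $\wh Z^N=\cS^{\wh\nu_0^N}(\one)-\wh\cH^N(\one)$ and
$q^N(t,x)=(x+b^N(t))^+-b^N(t)^+$, where $b^N=\sqrt N(\ol X-1)$. Then
\begin{gather}
 \wh\nu^N=\cS^{\wh\nu_0^N}-\wh\cH^N+\Gamma\wh K^N,\label{rep-nu}\\
 (\wh K^N,\wh X^N,\wh\nu^N(\one))=\Lambda_{q^N}(\wh E^N,\wh x_0^N,\wh Z^N).
 \label{rep-x}
\end{gather}
\end{prop}

\begin{proof}
Sum the second identity of Lemma \ref{lem-one}(a) over the $j$ with $\theta_j\le t$.
The terms $\ind\{\tau_j>t\}\delta_u$ add up to $\nu^N_t$. The other terms add up to
$\cS^{\nu_0^N}_t$ for $\theta_j\le0$ and, by \eqref{parts}, to $\Gamma_tK^N$ for
$\theta_j>0$. Thus $\nu^N=\cS^{\nu_0^N}+\Gamma K^N-\sqrt N\,\wh\cH^N$. Subtract $N$
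times \eqref{fluid} from this equation and from \eqref{balance}, and divide by
$\sqrt N$. Since $(Q^N-N\ol Q)/\sqrt N=q^N(\cdot,\wh X^N)$, we obtain \eqref{rep-nu}
and the three equations \eqref{mse}.
\end{proof}

\section{Continuity Properties}\label{sec-cont}

\begin{lemma}\label{lem-map}
The equations \eqref{mse} have a unique c\`adl\`ag solution on each $[0,T]$, and it
is continuous if $E$ and $Z$ are. The map $\Lambda_q$ is Borel. It is Lipschitz for
the norms $\|\cdot\|_T$, with a constant that depends only on $T$ and $G$.
\end{lemma}

\begin{proof}
The paths $K$ and $Y$ are explicit in terms of $X$. Eliminating them leaves
\begin{equation}\label{volterra}
 X=Z+A-g*A+g*q(\cdot,X),\qquad A=E+q(0,x_0).
\end{equation}
The convolution of $g$ with a locally bounded function is continuous. In the norm
$\sup_{t\le T}e^{-t}|y(t)|$, convolution with $g$ has norm at most
$\int_0^\infty e^{-x}g(x)\,dx<1$. So the right side of \eqref{volterra} is a
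contraction in $X$, on c\`adl\`ag paths and, if $E$ and $Z$ are continuous, on
continuous paths. This gives existence, uniqueness, continuity and the Lipschitz
bound. The solution is the limit of Picard iterates, each Borel in $(E,x_0,Z)$.
\end{proof}

The choice $q(t,x)=(x-1)^+$, with input $(\ol E,\ol x_0,\cS^{\ol\nu_0}(\one))$,
solves the fluid equations \eqref{fluid}.

\begin{lemma}\label{lem-gamma}
$\Gamma$ is a Borel linear map from $\D_\R$ to $\D_{\V'}$. It takes continuous paths
to continuous paths, and $\|\Gamma K\|_T\le4\|K\|_T$.
\end{lemma}

\begin{proof}
Extend $K$ by zero to negative times and put $k=K(t-\cdot)$. Then
$\Gamma_tK-K(t)\delta_0$ is the functional $f\mapsto\int_0^\infty k\,(f'G^c-fg)$,
whose norm is at most $\|kG^c\|_{L^2}+\sqrt2\,\|kg\|_{L^1}$. Since
$\int(G^c)^2\le\int G^c=1$, the bound follows. Apply the same estimate to
$k=K(t')$-shifted differences, namely $k=K(t'-\cdot)-K(t-\cdot)$, which tend to zero
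almost everywhere as $t'\to t$. By dominated convergence,
$\Gamma_tK-K(t)\delta_0$ is continuous in $t$. Finally, each map
$K\mapsto\Gamma_tK(f)$ is Borel.
\end{proof}

\section{Convergence Results}\label{sec-conv}

Fix a constant $c>\ol x_0+\ol E(T)$ and let $n=\lceil cN\rceil$. The event
$\Omega_N=\{X^N(0)+E^N(T)\le n\}$ has probability tending to one, and on it
$\theta_j>T$ for all $j>n$. So on $\Omega_N$ the pair $(\wh\cM^N,\wh\cH^N)$ agrees on
$[0,T]$ with
\[
 W^N_t=\frac1{\sqrt N}\sum_{j\le n}\zeta_j(t),\qquad
 \zeta_j(t)=\big(m_j(I_t\,\cdot),\,m_j(\Psi_t\,\cdot)\big)\in\V'\times\V'.
\]
By Lemma \ref{lem-one}, the paths $\zeta_j$ are c\`adl\`ag, and for each $t\le T$
the $\zeta_j(t)$ are bounded martingale differences for $(\cG_j)$.

\subsection{A Moment Estimate}
\begin{lemma}\label{lem-moment}
Fix $p\ge2$. For $0\le s\le t\le T$ and $\rho=(t-s)^\gamma+1/N$,
\[
 \|W^N_t-W^N_s\|_{L^p}\le C\sqrt\rho,\qquad
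 \Big\|\sup_{s\le t'\le t}|W^N_{t'}-W^N_s|\Big\|_{L^p}\le C\sqrt N\,\rho .
\]
\end{lemma}

\begin{proof}
Let $\chi_j=\ind\{s<\tau_j\le t\}$. We have $0\le u_j(t)-u_j(s)\le t-s$, and
$g/G^c(a_j)\le h$ on $[a_j,\infty)$. Hence, by \eqref{key} and \eqref{hazard},
\begin{equation}\label{chi}
 \E[\chi_j\mid\cG_{j-1}]=\frac{G^c(u_j(s))-G^c(u_j(t))}{G^c(a_j)}
 \le\int_{u_j(s)}^{u_j(t)}h\le C(t-s)^\gamma .
\end{equation}
Inserting \eqref{chi} and \eqref{dirac} into Lemma \ref{lem-one}(a) gives
\begin{equation}\label{incr}
 |\zeta_j(t')-\zeta_j(s)|\le C\big((t-s)^\gamma+\chi_j\big),\qquad s\le t'\le t .
\end{equation}
Let $J=\sum_{j\le n}\chi_j$. By \eqref{chi} and successive conditioning,
$\E e^J\le e^b$ with $b=CN(t-s)^\gamma$. Thus $\PP(J>b+x)\le e^{-x}$, and
$\|J\|_{L^p}\le b+C\le CN\rho$. The second claim now follows from \eqref{incr} and
the triangle inequality. For the first, \eqref{burk} and \eqref{incr} give
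\[
 \|W^N_t-W^N_s\|_{L^p}^2\le\frac CN\big(n(t-s)^{2\gamma}+\|J\|_{L^{p/2}}\big)
 \le C\rho. \qedhere
\]
\end{proof}

\subsection{Tightness}
\begin{prop}\label{prop-tight}
The sequence $(\wh\cM^N,\wh\cH^N)$ is C-tight in $\D_{\V'\times\V'}$.
\end{prop}

\begin{proof}
It is enough to check the two conditions for C-tightness for $W^N$ on $[0,T]$.

\emph{Modulus of continuity.} Choose $p$ with $\epsilon=\gamma/2-1/p>0$, and let
$k_N$ be the largest integer $k$ with $2^{k\gamma}\le N$. Cut $[0,T]$ into $2^k$ equal
intervals, and let $\Delta_k$ be the largest value of $|W^N_t-W^N_s|$ over these
intervals $[s,t]$. Let $\Delta_*$ be the largest value of
$\sup_{s\le t'\le t}|W^N_{t'}-W^N_s|$ over the intervals of level $k_N$. At each
level $k\le k_N$ we have $\rho\le C2^{-k\gamma}$, and at level $k_N$ also
$\sqrt N\rho\le C2^{-k_N\gamma/2}$. Taking a maximum of $2^k$ variables costs at most
a factor $2^{k/p}$ in $L^p$. Lemma \ref{lem-moment} therefore gives
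\[
 \|\Delta_k\|_{L^p}\le C2^{-k\epsilon}\quad(k\le k_N),\qquad
 \|\Delta_*\|_{L^p}\le C2^{-k_N\epsilon}.
\]
Let $l\le k_N$ and $|t-s|\le T2^{-l}$. Round $s$ and $t$ down successively to the
grids of levels $k_N,\dots,l$. The two points finally reached are equal or adjacent
at level $l$. Hence $w_T(W^N,T2^{-l})\le2\Delta_*+2\sum_{k=l}^{k_N}\Delta_k$, which
has expectation at most $C2^{-l\epsilon}$. Since $k_N\to\infty$, the condition on the
modulus holds.

\emph{Marginals.} Fix an orthonormal basis of $\V'$. Let $\Pi_k$ project, in each
factor, onto the orthogonal complement of its first $k$ vectors. By Lemma
\ref{lem-one}(a) and \eqref{hazard}, both components of $\zeta_j(t)$ are signed
measures on $[0,a_j+T]$ with total variation at most $C$. Martingale differences are
orthogonal, so $\E|W^N_t|^2\le C$ and, for every $R>0$,
\[
 \E|\Pi_kW^N_t|^2=\frac1N\sum_{j\le n}\E|\Pi_k\zeta_j(t)|^2
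 \le C\sup_{x\le R+T}|\Pi_k\delta_x|^2+C\,\E\,\ol\nu_0^N[R,\infty).
\]
The set $\{\delta_x:x\le R+T\}$ is compact by \eqref{dirac}, so the first term tends
to zero as $k\to\infty$. The upper limit in $N$ of the second term is at most
$C\ol\nu_0[R,\infty)$, which is small for large $R$. Thus
$\lim_k\limsup_N\E|\Pi_kW^N_t|^2=0$. Together with the bound on $\E|W_t^N|^2$, this
is the usual criterion for tightness in a Hilbert space.
\end{proof}

\begin{cor}\label{cor-lln}
$\|\ol K^N-\ol K\|_T+\|\ol X^N-\ol X\|_T\to0$ in probability. In particular, $\ol K$
is nondecreasing.
\end{cor}

\begin{proof}
Since $q^N(t,0)=0$, the map $\Lambda_{q^N}$ sends zero to zero. By \eqref{rep-x} and
Lemma \ref{lem-map},
\[
 \|\wh K^N\|_T+\|\wh X^N\|_T\le C\big(\|\wh E^N\|_T+|\wh x_0^N|+\|\wh Z^N\|_T\big).
\]
The right side is bounded in probability, by Assumption \ref{as-data} and
Proposition \ref{prop-tight}. Divide by $\sqrt N$.
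\end{proof}

\subsection{A Conditional Central Limit Theorem}
\begin{prop}\label{prop-clt}
For every $\varphi\in\cT$,
$\E[e^{i\wh\cM^N(\varphi)}\mid\cG_0]\to e^{-\Sigma(\varphi)/2}$ in $L^1$.
\end{prop}

\begin{proof}
Take $T$ so that $\varphi$ vanishes for $s>T$. We may replace $\wh\cM^N(\varphi)$ by
$S_N=N^{-1/2}\sum_{j\le n}m_j(\varphi)$, which equals it on $\Omega_N$.

The function $c_\varphi$ is bounded and vanishes on $[T,\infty)$. It is continuous by
dominated convergence, because $\varphi(x,\cdot)$ can jump only at finitely many
fixed times. Let $V_N=N^{-1}\sum_{j\le n}c_\varphi(\theta_j)$. On $\Omega_N$,
\[
 V_N=\int c_\varphi(-a)\,\ol\nu_0^N(da)+\int_{(0,T]}c_\varphi\,d\ol K^N .
\]
By Assumption \ref{as-fluid} and Corollary \ref{cor-lln}, $V_N$ converges in
probability to the same expression with $\ol\nu_0$ and $\ol K$. That expression is
$\Sigma(\varphi)$. Indeed, \eqref{fluid}, \eqref{parts} and $hG^c=g$ give
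\[
 \ol\nu_s(\varphi(\cdot,s)^2h)=\int\varphi(a+s,s)^2\,\frac{g(a+s)}{G^c(a)}\,\ol\nu_0(da)
 +\int_0^s\varphi(s-\theta,s)^2g(s-\theta)\,d\ol K(\theta),
\]
and it remains to integrate in $s$.

By Lemma \ref{lem-one}(b) and Taylor's formula,
\[
 z_j:=\E\big[e^{im_j(\varphi)/\sqrt N}\mid\cG_{j-1}\big]
 =1-\frac{c_\varphi(\theta_j)}{2N}+O(N^{-3/2}),
\]
with a deterministic constant in the error term. So for large $N$ the product
$P_N=\prod_{j\le n}z_j$ equals $\exp(-V_N/2+O(N^{-1/2}))$. As $V_N\le C$, it follows
that $1/P_N$ is uniformly bounded and tends to $e^{\Sigma(\varphi)/2}$ in $L^1$.
Successive conditioning gives $\E[e^{iS_N}/P_N\mid\cG_0]=1$. Therefore
\[
 \E\big|e^{\Sigma(\varphi)/2}\,\E[e^{iS_N}\mid\cG_0]-1\big|
 \le\E\big|e^{\Sigma(\varphi)/2}-1/P_N\big|\to0. \qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
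\emph{The noise.} By Assumption \ref{as-data} and Proposition \ref{prop-tight}, the
sequence $(U^N,\wh\cM^N,\wh\cH^N)$ is tight. Let $(U,M,H)$ be a limit point; then $M$
and $H$ are continuous. Take finitely many times $t_k$ and functions
$f_k,\tilde f_k\in\V$, and put
\[
 \ell(M,H)=\sum_k\big(M_{t_k}(f_k)+H_{t_k}(\tilde f_k)\big),\qquad
 \varphi=\sum_k\big(I_{t_k}f_k+\Psi_{t_k}\tilde f_k\big).
\]
By \eqref{noises}, $\ell(\wh\cM^N,\wh\cH^N)=\wh\cM^N(\varphi)$. Since $U^N$ is
$\cG_0$-measurable, Proposition \ref{prop-clt} yields
\[
 \E\big[F(U)e^{i\ell(M,H)}\big]=\E[F(U)]\,e^{-\Sigma(\varphi)/2}
\]
for every bounded continuous $F$. So $(M,H)$ is independent of $U$ and has the
finite-dimensional distributions of $(\wh\cM,\wh\cH)$. This provides the continuous
versions and proves
\begin{equation}\label{joint}
 (U^N,\wh\cM^N,\wh\cH^N)\Rightarrow(U,\wh\cM,\wh\cH).
\end{equation}

\emph{The state.} In the critical case $q^N=q_*$. In the other two cases
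$\inf_{t\le T}|\ol X(t)-1|>0$. By Corollary \ref{cor-lln}, with probability tending
to one, $\ol X^N$ then stays on the same side of $1$ as $\ol X$ throughout $[0,T]$,
and so $q^N(\cdot,\wh X^N)=q_*(\wh X^N)$ there. In all cases, \eqref{rep-x} and
uniqueness show that, with probability tending to one,
\begin{equation}\label{final}
 (\wh K^N,\wh X^N,\wh\nu^N(\one))=\Lambda(\wh E^N,\wh x_0^N,\wh Z^N)
 \quad\text{on }[0,T].
\end{equation}
By Lemmas \ref{lem-map} and \ref{lem-gamma}, the formulas \eqref{final} and
\eqref{rep-nu} define a Borel function of $(U^N,\wh\cM^N,\wh\cH^N)$ that is
continuous for locally uniform convergence and preserves continuity of paths.
Skorokhod convergence to a continuous path is locally uniform. Hence \eqref{joint}
and the continuous mapping theorem give \eqref{main}, with a continuous limit.

Finally, evaluation at time $0$ is continuous, so $\wh K(0)=0$, $\wh X(0)=\wh x_0$
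and $\wh\nu_0(\one)=\wh x_0-q_*(\wh x_0)$. Equations \eqref{mse} then give
\[
 \wh X=\wh x_0-\wh\nu_0(\one)+\wh E+\cS^{\wh\nu_0}(\one)-\wh\cH(\one)-g*\wh K,
\]
which is the last assertion.
\end{proof}

\appendix
\section{Comparison of Hypotheses}

Assumptions 1 and 4 of \cite{KR} give our Assumptions \ref{as-fluid} and
\ref{as-holder}; in the latter, put $y'=0$ and decrease the exponent if necessary.
The continuity of $\ol E$ comes from their Assumption 3. Their Assumption 5 gives the
convergence of the last four components of $U^N$, with $r=2$ and continuous limits.

It remains to include the arrivals. Their Assumption 3 takes the rate
$\lambda^N=\ol\lambda N-\beta\sqrt N$ and allows two cases:
\begin{enumerate}
\item[(a)] $E^N$ is a renewal process whose spacings $\xi^N$ have mean $1/\lambda^N$
and variance $(\sigma^2/\ol\lambda)/(\lambda^N)^2$;
\item[(b)] $E^N$ is a Poisson process, $\ol\lambda$ and $\beta$ are locally
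integrable functions of time, and $\sigma^2=\ol\lambda$.
\end{enumerate}
Given the time of its first jump, $E^N$ is independent of the initial state. In both
cases $E^N(t)=R^N(\int_0^t\lambda^N)$, where $R^N$ is a renewal process whose
spacings have mean one and, except for the first, are independent of the initial
state. The first spacing is negligible on the scale $\sqrt N$. The classical
functional central limit theorem for renewal processes (Donsker's theorem followed by
inversion; see \cite[Section 14]{Bil}) therefore gives
$\wh E^N\Rightarrow\int_0^\cdot\sigma\,dB-\int_0^\cdot\beta\,ds$. The convergence is
joint with that of the initial data, and the Brownian motion $B$ is independent of
their limit. This is Assumption \ref{as-data}.

In case (a) the spacings form a triangular array, so Donsker's theorem needs
Lindeberg's condition,
$\E[(\lambda^N\xi^N)^2;\lambda^N\xi^N>\eta\sqrt N]\to0$ for all $\eta>0$. It is
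automatic if the law of $\lambda^N\xi^N$ does not depend on $N$. The preprint does not
state this condition, but its assertion about $\wh E^N$ can fail without it, so we
read it as implicit. For an example, let $\lambda^N\xi^N$ take two values, the larger
of order $N^2$ and with probability $N^{-4}$. The variance can be held fixed, yet the
limit of $\wh E^N$ has no Brownian part.

\end{document}
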